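\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pr}[1]{\begin{proof}[\normalfont\bfseries Proof of #1]}{\end{proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\I}{\mathcal I}
\newcommand{\Lm}{\mathcal L_m}

\begin{document}
\title[A short proof of global existence with critical mass]
{A short proof of global existence for the fully parabolic Keller--Segel
system with critical mass on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
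We give a short proof of Hosono's theorem that nonnegative solutions of the
fully parabolic Keller--Segel system on $\R^2$ with mass $8\pi$ are global,
with no symmetry or moment condition on the data. An elementary differential
inequality for $\int(1-e^{-v-au})\dx$, uniform in the parameter $a$, shows
that on bounded time intervals a fixed amount of mass stays below the level
$u=1$. The rest of the mass is sub-critical, and the usual entropy argument
applies to it. The proof needs neither spatial cut-off functions nor
estimates in exterior domains.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the fully parabolic Keller--Segel system
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_t u=\Delta u-\nabla\cdot(u\nabla v), & t>0,\ &x\in\R^2,\\
&\partial_t v=\Delta v-\lambda v+u, & t>0,\ &x\in\R^2,\\
&(u,v)(0,x)=(u_0,v_0)(x), & &x\in\R^2,
\end{aligned}
\right.
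\end{equation}
where $\lambda\ge0$ and the data are nonnegative. In this model of
aggregation \cite{KeSe}, cells of density $u$ drift up the gradient of a
signal $v$, which they emit and which decays at the rate $\lambda$. The mass
$M:=\|u_0\|_1$ is preserved by the flow, and its critical value is $8\pi$.

For the parabolic-elliptic system, in which $\partial_tv$ is dropped,
solutions are global if $M\le8\pi$, and finite-time blowup occurs for
$M>8\pi$; see \cite{BlCaMa,BlDoPe,NaOg16,Wei}. For \eqref{KS} itself, the
picture is as follows.
\begin{enumerate}
\item[(i)] Solutions with $M<8\pi$ are global \cite{CaCo,Mi13,NaOg11}. The
method, which combines a Lyapunov functional with the Trudinger--Moser
inequality, comes from the Neumann problem \cite{Bi,GaZa,NaSeYo}.
\item[(ii)] For $M>8\pi$, some radial solutions blow up in finite time
\cite{Mi20}.
\item[(iii)] For $M=8\pi$, Mizoguchi \cite{Mi13} obtained global existence
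under radial symmetry or a logarithmic moment condition. Hosono \cite{Ho}
recently removed both assumptions.
\end{enumerate}

Our purpose is to give a short proof of the theorem of \cite{Ho}, for the
class of solutions considered there. We write $\|\cdot\|_r$ for the norm of
$L^r=L^r(\R^2)$, $L^1_+$ for the set of nonnegative nonzero elements of $L^1$,
and $e^{t\Delta}f=G_t*f$ with $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$.

\begin{defn}
Fix $4/3<p<2$ and $q=p/(p-1)$. Let $u_0,v_0\in L^1$ and $\nabla v_0\in L^2$.
A \emph{mild solution} of \eqref{KS} on $[0,T)$ is a pair $(u,v)$ such that
\begin{enumerate}
\item $u\in C([0,T);L^1)\cap C((0,T);L^p)$;
\item $\nabla v\in C([0,T);L^2)\cap C((0,T);L^q)$;
\item $t^{1-\frac1p}\|u(t)\|_p+t^{\frac12-\frac1q}\|\nabla v(t)\|_q$ is
bounded as $t\to0$;
\item for $0<t<T$,
\begin{equation}\label{mild}
\begin{aligned}
u(t)&=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}(u\nabla v)(s)\ds,\\
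v(t)&=e^{t(\Delta-\lambda)}v_0+\int_0^te^{(t-s)(\Delta-\lambda)}u(s)\ds.
\end{aligned}
\end{equation}
\end{enumerate}
It is \emph{maximal} if it cannot be extended to a longer interval.
\end{defn}

\begin{thm}\label{thm:main}
Let $\lambda\ge0$ and $(u_0,v_0)\in L^1_+\times(L^1_+\cap\dot H^1)$ with
$\|u_0\|_1\le8\pi$. Then \eqref{KS} has a maximal mild solution, and every
maximal mild solution is defined on $[0,\infty)$.
\end{thm}

\begin{rem}
The case $\|u_0\|_1=8\pi$ is \cite[Theorem 1.1]{Ho}. We use no result of
\cite{Ho}. Apart from textbook facts, the only result quoted without proof is
Moser's inequality \eqref{Moser}.
\end{rem}

At $M=8\pi$ the Trudinger--Moser inequality leaves no room to control the
entropy. One therefore tries to show that some of the mass takes no part in a
possible concentration. This principle is taken from Nagai and Ogawa
\cite{NaOg16} and from \cite{Ho}, where the mass in question lies in a distant
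disc. To find it, \cite{Ho} constructs a new Lyapunov functional, proves that
the mass near infinity is small, estimates up to three derivatives of the
solution in an exterior domain, and deduces a pointwise lower bound for $u$.
The energy argument is then repeated with a cut-off.

We split the mass according to the size of $u$ instead of the position $x$.
Two integrations by parts show that, for every $a\ge0$,
\begin{equation}\label{key}
\ddt\int_{\R^2}\bigl[(1-e^{-v-au})+(1-e^{-v})\bigr]\dx\ge-2\lambda\|v\|_1 .
\end{equation}
The right-hand side does not depend on $a$. At any positive time, the integral
on the left tends to infinity with $a$, because $u>0$ on a set of infinite
area. It follows that $\int_{\R^2}\min\{u,1\}\dx$ stays away from zero in
finite time. Thus $(u-1)_+$ has sub-critical mass, and this is all that the
sub-critical argument requires.

Coupled functions of $u$ and $v$ have been used to construct generalized
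solutions in bounded domains by Lankeit and Winkler \cite{LaWi}, Zhigun
\cite{Zh} and Winkler \cite{Wi}. The nearest relative of \eqref{key} is in
\cite{Zh}, where a function of $v$ alone is likewise added to give the
gradient terms a sign. What appears to be new here is the uniformity in $a$
and its use at the critical mass. The entropy argument follows Nagai
\cite{Na11} and Mizoguchi \cite{Mi13}. The last step is a whole-plane version
of the known fact that equi-integrability of $u$ prevents blowup \cite{Cao}.
We prove it by a semigroup estimate in the spirit of \cite[Section 3]{BBTW}.

Section~\ref{sec:pre} contains two inequalities, and Section~\ref{sec:local}
the standard local theory. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:global}.

\section{Preliminary}\label{sec:pre}
We need one estimate for the heat kernel and one consequence of Moser's
inequality.

\begin{lem}\label{lem:heat}
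There is an absolute constant $K>0$ with the following property. If $F$ is
scalar- or vector-valued, and $\|F(s)\|_1\le m_1$, $\|F(s)\|_\infty\le m_\infty$
for $t_0<s<t$, then
\[
\int_{t_0}^t\bigl\||\nabla G_{t-s}|*|F(s)|\bigr\|_\infty\ds
\le K\sqrt{m_1m_\infty}.
\]
\end{lem}

\begin{pr}{Lemma \ref{lem:heat}}
We have $\|\nabla G_s\|_1\le Cs^{-1/2}$ and $\|\nabla G_s\|_\infty\le Cs^{-3/2}$.
Hence the integral is at most
$C\int_0^\infty\min\{m_\infty s^{-1/2},m_1s^{-3/2}\}\ds=4C\sqrt{m_1m_\infty}$.
\end{pr}

Moser's theorem \cite{Mo} provides an absolute constant $C_{TM}$ such that
\begin{equation}\label{Moser}
\int_D\exp\Bigl(\frac{4\pi g^2}{\|\nabla g\|_{L^2(D)}^2}\Bigr)\dx\le C_{TM}|D|
\end{equation}
for every bounded open set $D\subset\R^2$ and every nonzero $g\in H^1_0(D)$.
(The proof is by symmetrization, so $D$ need not be connected.)

\begin{lem}\label{lem:TM}
Let $D\subset\R^2$ be bounded and open, $g\in H^1_0(D)$, $0\le f\in L^1(D)$
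and $\theta>0$. Then
\[
\int_Dfg\dx\le\theta\int_D(1+f)\ln(1+f)\dx
+\frac{\|f\|_{L^1(D)}}{16\pi\theta}\|\nabla g\|_{L^2(D)}^2+\theta C_{TM}|D|.
\]
\end{lem}

\begin{pr}{Lemma \ref{lem:TM}}
We may assume $g\ne0$. Put $h:=4\pi g^2/\|\nabla g\|_{L^2(D)}^2$. The
arithmetic-geometric mean inequality and Young's inequality give
\[
g\le\theta h+\frac{\|\nabla g\|_{L^2(D)}^2}{16\pi\theta},
\qquad fh\le(1+f)\ln(1+f)+e^h .
\]
Multiply the first by $f$, insert the second, integrate, and use \eqref{Moser}.
\end{pr}

\section{Local-in-time solutions}\label{sec:local}
The material of this section is standard and does not depend on the size of
the mass. We include the proof, by the method of Weissler \cite{We} and Kato
\cite{Ka}, to keep the paper self-contained.

\begin{prop}\label{prop:local}
For $(u_0,v_0)\in L^1_+\times(L^1_+\cap\dot H^1)$, a maximal mild solution
exists. Any such solution, defined on $[0,T)$, has the following properties.
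\begin{enumerate}
\item[(a)] $u,v\in C^1((0,T);W^{k,1}(\R^2))$ for all $k\in\mathbb N$, and the
equations in \eqref{KS} hold classically.
\item[(b)] For $0<t<T$ we have $u(t)>0$, $v(t)\ge0$ and
\begin{equation}\label{mass}
\|u(t)\|_1=M,\qquad \|v(t)\|_1+\lambda\int_0^t\|v(s)\|_1\ds=\|v_0\|_1+Mt .
\end{equation}
\item[(c)] If $T<\infty$, then $\limsup_{t\to T}\|u(t)\|_\infty=\infty$.
\end{enumerate}
\end{prop}

\begin{pr}{Proposition \ref{prop:local}}
\emph{Existence.} With $w=\nabla v$, \eqref{mild} becomes the closed system
\[
u=e^{t\Delta}u_0-\mathcal B(u,w),\qquad
w=e^{t(\Delta-\lambda)}\nabla v_0+\mathcal Au,
\]
where $\mathcal B$ and $\mathcal A$ denote the Duhamel terms. The usual heat
kernel bounds give
\begin{equation}\label{AB}
\begin{aligned}
\|\mathcal B(u,w)(t)\|_r&\le C\int_0^t(t-s)^{\frac1r-\frac32}\|u(s)\|_p\|w(s)\|_q\ds,
&&r\in\{1,p\},\\
\|\mathcal Au(t)\|_\rho&\le C\int_0^t(t-s)^{\frac1\rho-\frac1p-\frac12}\|u(s)\|_p\ds,
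&&\rho\in\{2,q\}.
\end{aligned}
\end{equation}
All the exponents of $t-s$ exceed $-1$, because $4/3<p<2$. Put
\[
\|u\|_X:=\sup_{0<t<\tau}t^{1-\frac1p}\|u(t)\|_p,\qquad
\|w\|_Y:=\sup_{0<t<\tau}t^{\frac12-\frac1q}\|w(t)\|_q .
\]
By \eqref{AB}, $\|\mathcal B(u,w)\|_X\le C\|u\|_X\|w\|_Y$ and
$\|\mathcal Au\|_Y\le C\|u\|_X$, uniformly in $\tau$. By density,
$\|e^{t\Delta}u_0\|_X$ and $\|e^{t(\Delta-\lambda)}\nabla v_0\|_Y$ tend to zero
with $\tau$. For small $\tau$, substituting the second equation into the first
therefore gives a contraction on a small ball of $X$. The resulting norms
$\|u\|_X$ and $\|w\|_Y$ also tend to zero with $\tau$, so \eqref{AB} with $r=1$
and $\rho=2$ yields continuity at $t=0$. Defining $v$ by \eqref{mild}, we
obtain a mild solution.

For data in $Z:=(L^1\cap L^p)\times(L^2\cap L^q)$, the estimates \eqref{AB}
without time weights give a unique solution $(u,w)\in C([0,\tau];Z)$, where
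$\tau$ depends only on the norm of the data. Every mild solution lies in
$C((0,T);Z)$, and \eqref{mild} can be restarted at any positive time. Hence a
mild solution extends to a maximal one, and if then $T<\infty$, its $Z$-norm
is unbounded as $t\to T$.

\emph{(a)} All bounds in this step are locally uniform in $t\in(0,T)$. Since
$u_0,v_0\in L^1$, \eqref{mild} shows that $u,v,w\in L^1$. The operator
$\nabla e^{t\Delta}\colon L^r\to L^\rho$ has a norm integrable at $t=0$ when
$0\le1/r-1/\rho<1/2$. Starting from $uw\in L^1$ and restarting \eqref{mild},
we find successively that $u\in L^r$ for all $r<2$, that $w\in L^r$ for all
$r<\infty$, that $u\in L^r$ for all $r<\infty$, and that $u,w\in L^\infty$.

Let $E^0:=L^1\cap L^\infty$, and let $E^\sigma$ be the intersection of the
Besov spaces $B^\sigma_{1,\infty}$ and $B^\sigma_{\infty,\infty}$ for
$\sigma>0$. Each $E^\sigma$ is an algebra, and $\nabla e^{t\Delta}$ maps
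$E^\sigma$ to $E^{\sigma+1/2}$ with norm $O(t^{-3/4})$ as $t\to0$; see
\cite[Chapter 2]{BCD}. By induction, $u,w\in E^\sigma$ for all $\sigma$, so
$u,v\in W^{k,1}$ for all $k$. Continuity in time follows by interpolation with
$u,v\in C([0,T);L^1)$, and differentiability then follows from \eqref{mild}.

\emph{(b)} Integrating \eqref{mild} gives $\int_{\R^2}u(t)\dx=M$. The function
$j(s):=\sqrt{s^2+\varepsilon^2}-\varepsilon$ is convex and satisfies
$s^2j''(s)\le\varepsilon$, so
\[
\ddt\int_{\R^2}j(u)\dx=-\int_{\R^2}j''(u)\nabla u\cdot(\nabla u-u\nabla v)\dx
\le\frac\varepsilon4\|\nabla v\|_2^2 .
\]
Letting $\varepsilon\to0$, we see that $\|u(t)\|_1$ is nonincreasing. Thus
$\|u(t)\|_1\le M=\int_{\R^2}u(t)\dx$, which forces $u\ge0$. The strong maximum
principle gives $u>0$, and \eqref{mild} gives $v\ge0$. The identity for $v$ in
\eqref{mass} is the integral of the second equation.

\emph{(c)} If $\|u(t)\|_\infty$ is bounded near $T<\infty$, then so is
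$\|u(t)\|_p$, and by \eqref{AB} so is the $Z$-norm of $(u,w)$. This
contradicts maximality.
\end{pr}

\section{Global existence of solutions with critical mass}\label{sec:global}
In Subsection~\ref{sec:low} we show that a fixed amount of mass stays below
the level $u=1$. This gives an entropy bound in Subsection~\ref{sec:entropy},
from which we derive an $L^\infty$ bound in Subsection~\ref{sec:end}.

Throughout, $(u,v)$ is a maximal mild solution on $[0,T)$, and we assume for
contradiction that $T<\infty$. We fix $t_0\in(0,T)$ and set
\[
N:=\|v_0\|_1+MT .
\]
By Proposition~\ref{prop:local}(a) and the Sobolev embedding, $u(t)$, $v(t)$
and their spatial derivatives are integrable, bounded and vanish at infinity.
This justifies the differentiations and integrations by parts below.

\subsection{A lower bound for the mass at low density}\label{sec:low}
No restriction on $M$ is needed in this subsection. For $a\ge0$, let
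\[
\I_a(t):=\int_{\R^2}\bigl(1-e^{-v-au}\bigr)\dx .
\]

\begin{lem}\label{lem:key}
For every $a\ge0$ and $0<t<T$,
\[
\ddt\bigl(\I_a(t)+\I_0(t)\bigr)\ge-2\lambda\|v(t)\|_1 .
\]
\end{lem}

\begin{pr}{Lemma \ref{lem:key}}
The function $z:=v+au\ge0$ satisfies
\[
\partial_tz=\nabla\cdot(\nabla z-au\nabla v)+u-\lambda v .
\]
We multiply by $e^{-z}$, integrate by parts, and complete the square:
\begin{align*}
\ddt\I_a
&=\int_{\R^2}e^{-z}\bigl(|\nabla z|^2-au\,\nabla z\cdot\nabla v\bigr)\dx
+\int_{\R^2}e^{-z}(u-\lambda v)\dx\\
&\ge-\int_{\R^2}\frac{(au)^2e^{-au}}{4}\,e^{-v}|\nabla v|^2\dx-\lambda\|v\|_1\\
&\ge-\int_{\R^2}e^{-v}|\nabla v|^2\dx-\lambda\|v\|_1 ,
\end{align*}
since $s^2e^{-s}\le4$ for $s\ge0$. For $a=0$, the first line gives
\[
\ddt\I_0\ge\int_{\R^2}e^{-v}|\nabla v|^2\dx-\lambda\|v\|_1 .
\]
The claim is the sum of these two inequalities.
\end{pr}

\begin{prop}\label{prop:low}
There is $\delta\in(0,1]$ such that
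\[
\int_{\R^2}\min\{u(t),1\}\dx\ge\delta,\qquad t_0\le t<T .
\]
\end{prop}

\begin{pr}{Proposition \ref{prop:low}}
For $a\ge1$ we have $1-e^{-v-au}\le v+a\min\{u,1\}$ and $1-e^{-v}\le v$. Hence
Lemma~\ref{lem:key} and \eqref{mass} give
\begin{align*}
\int_{\R^2}\bigl(1-e^{-au(t_0)}\bigr)\dx
&\le\I_a(t_0)+\I_0(t_0)\\
&\le\I_a(t)+\I_0(t)+2\lambda\int_{t_0}^t\|v(s)\|_1\ds\\
&\le a\int_{\R^2}\min\{u(t),1\}\dx+2N .
\end{align*}
Since $u(t_0)>0$ on all of $\R^2$, the left-hand side tends to $\infty$ as
$a\to\infty$, by monotone convergence. Fix $a\ge1$ for which it exceeds
$2N+1$, and take $\delta:=1/a$.
\end{pr}

\subsection{The entropy estimate}\label{sec:entropy}
We use the modified Lyapunov functional of the sub-critical theory
\cite{Mi13,Na11},
\[
\Lm(t):=\mathcal E(t)-\int_{\R^2}uv\dx+\frac\lambda2\|v\|_2^2,
\]
where
\[
\mathcal E(t):=\int_{\R^2}(1+u)\ln(1+u)\dx+\frac12\|\nabla v\|_2^2 .
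\]
The next lemma is well known.

\begin{lem}\label{lem:energy}
For $0<t<T$, we have $\displaystyle\ddt\Lm(t)\le\frac14\|\nabla v(t)\|_2^2$.
\end{lem}

\begin{pr}{Lemma \ref{lem:energy}}
With $\xi:=\ln(1+u)-v$, the first equation reads
$\partial_tu=\nabla\cdot\bigl((1+u)\nabla\xi+\nabla v\bigr)$. By conservation
of mass and the second equation,
\begin{align*}
\ddt\Lm&=\int_{\R^2}\xi\,\partial_tu\dx-\|\partial_tv\|_2^2\\
&\le-\int_{\R^2}\bigl(|\nabla\xi|^2+\nabla\xi\cdot\nabla v\bigr)\dx
\le\frac14\|\nabla v\|_2^2 .\qedhere
\end{align*}
\end{pr}

\begin{prop}\label{prop:entropy}
If $M\le8\pi$, then $S:=\sup_{t_0\le t<T}\mathcal E(t)$ is finite.
\end{prop}

\begin{pr}{Proposition \ref{prop:entropy}}
Take $\delta$ from Proposition~\ref{prop:low}, and define $\theta\in(0,1)$ by
$8\pi\theta^2=8\pi-\delta$. For $t\in[t_0,T)$, put
\[
f:=(u(t)-1)_+,\qquad g:=(v(t)-1)_+,\qquad D:=\{x\in\R^2;\ v(t,x)>1\}.
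\]
The set $D$ is bounded and open, $|D|\le\|v(t)\|_1\le N$, and $g\in H^1_0(D)$.
By Proposition~\ref{prop:low},
\[
\|f\|_1=M-\int_{\R^2}\min\{u(t),1\}\dx\le8\pi\theta^2 .
\]
Moreover, $uv=\min\{u,1\}v+fv\le v+u+fg$. Since $f\le u$ and
$|\nabla g|\le|\nabla v|$, Lemma~\ref{lem:TM} yields
\[
\int_{\R^2}uv\dx\le\theta\,\mathcal E(t)+C_1,\qquad C_1:=M+N+C_{TM}N .
\]
Consequently,
\begin{equation}\label{coercive}
(1-\theta)\,\mathcal E(t)\le\Lm(t)+C_1 .
\end{equation}
Together with Lemma~\ref{lem:energy}, this gives
\[
\ddt\Lm\le\frac12\mathcal E\le\frac{\Lm+C_1}{2(1-\theta)} .
\]
By Gronwall's inequality, $\Lm$ is bounded above on $[t_0,T)$. The conclusion
now follows from \eqref{coercive}.
\end{pr}

\subsection{Global existence of solutions}\label{sec:end}
It remains to pass from the entropy bound to a bound in $L^\infty$.

\begin{pr}{Theorem \ref{thm:main}}
A maximal mild solution exists by Proposition~\ref{prop:local}. Let $(u,v)$ be
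any such solution, with $T<\infty$ as above. By Proposition~\ref{prop:entropy},
for every $\ell>0$,
\[
\|(u(t)-\ell)_+\|_1\le\eta:=\frac{S}{\ln(1+\ell)},\qquad t_0\le t<T .
\]
Fix $\ell$ so large that $K^2\sqrt{M\eta}\le1/2$, where $K$ is the constant of
Lemma~\ref{lem:heat}. For $t_1\in(t_0,T)$, consider the finite quantities
\[
U:=\sup_{t_0\le t\le t_1}\|u(t)\|_\infty,\qquad
V:=\sup_{t_0\le t\le t_1}\|\nabla v(t)\|_\infty .
\]
Restart \eqref{mild} at $t_0$. In the formula for $\nabla v$, apply
Lemma~\ref{lem:heat} to each term of $u=\min\{u,\ell\}+(u-\ell)_+$. This gives
\[
V\le C_2+K\sqrt{\eta U},\qquad
C_2:=\|\nabla v(t_0)\|_\infty+K\sqrt{M\ell}.
\]
In the formula for $u$, apply Lemma~\ref{lem:heat} to $u\nabla v$, for which
$\|u\nabla v\|_1\le MV$ and $\|u\nabla v\|_\infty\le UV$. We obtain
\[
U\le\|u(t_0)\|_\infty+KV\sqrt{MU}
\le\|u(t_0)\|_\infty+KC_2\sqrt{MU}+\frac12U .
\]
Hence $U$ is bounded independently of $t_1$. This contradicts
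Proposition~\ref{prop:local}(c), and therefore $T=\infty$.
\end{pr}

\end{document}
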